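# A short proof of the Stolovitch–Verstringe theorem on nilpotent normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolovitch and Verstringe proved that the normalizing transformation of a holomorphic vector field with regular nilpotent linear part $N$ converges when the normal form is $N+fN^*$, with $f$ a common first integral of $N$ and $N^*$. We prove this by a single induction on the degree, without Newton's method and without representation theory. The proof also shows that $N$ need not be regular and that $f$ need not be a first integral of $N$.

## 1. Introduction

### The theorem

We identify vector fields on $\mathbb C^n$ with maps $\mathbb C^n\to\mathbb C^n$, and write
$$[X,Y]=DY\cdot X-DX\cdot Y,\qquad \Psi^*X=(D\Psi)^{-1}\,(X\circ\Psi).$$
Let $\mathcal V_k$ be the space of homogeneous polynomial vector fields of degree $k$. The degree-$k$ part of a formal series $Y$ is denoted $Y_k$. On $\mathcal V_k$, and on scalar homogeneous polynomials of degree $k$, we use the Hermitian norm
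$$\Big\|\sum_{|\alpha|=k}P_\alpha x^\alpha\Big\|^2=\sum_{|\alpha|=k}\frac{\alpha!}{k!}\,|P_\alpha|^2. \tag{1}$$

Let $A\ne0$ be an $n\times n$ matrix with conjugate transpose $A^*$ and operator norm $\|A\|$. Put $N(x)=Ax$ and $N^*(x)=A^*x$. The operators
$$dP=[N,P]=DP\cdot Ax-AP,\qquad d^*P=[N^*,P]=DP\cdot A^*x-A^*P \tag{2}$$
are adjoint on each $\mathcal V_k$ (see Section 2). As in [SV], we assume that $\{N,N^*,[N,N^*]\}$ is an $\mathfrak{sl}_2$-triple. The relation we use is
$$[[N,N^*],N]=2N. \tag{3}$$
Every nonzero nilpotent matrix is conjugate to such an $A$: give each Jordan block of size $s$ the superdiagonal entries $\sqrt{i(s-i)}$, $1\le i<s$.

Let $V=N+R$ be a germ of holomorphic vector field at $0$, with $R$ of order at least $2$. Its normalization is defined as follows [SV, §1.1]. Start with $V^{(2)}=V$. Write the degree-$k$ part of $V^{(k)}$ uniquely as
$$dU_k+F_k,\qquad U_k\in\mathcal V_k\cap\operatorname{Im}d^*,\quad F_k\in\mathcal V_k\cap\ker d^*.$$
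Put $V^{(k+1)}=\psi_k^*V^{(k)}$, where
$$\psi_k=\mathrm{id}+U_k\qquad\text{or}\qquad\psi_k=(\mathrm{id}-U_k)^{-1}. \tag{4}$$
The description in [SV] can be read either way, so we allow both. This step leaves the terms of degree less than $k$ unchanged and turns the term of degree $k$ into $F_k$. Hence
$$\Psi=\psi_2\circ\psi_3\circ\cdots\qquad\text{satisfies}\qquad\Psi^*V=N+F,\quad F=\sum_{k\ge2}F_k.$$
The formal field $N+F$ is *the normal form* of $V$, and $\Psi^{-1}$ is *the associated normalizing transformation*.

**Theorem.** *If the normal form of $V$ is $N+fN^*$ for some formal power series $f$, then $\Psi$, $\Psi^{-1}$ and $f$ converge near the origin.*

### Previous results

For a semisimple linear part, Bruno [Br] proved convergence under a Diophantine condition together with a condition (A) on the normal form. A recent treatment is [RW]. These results concern the Poincaré–Dulac normal form, which imposes no restriction when the linear part is nilpotent.

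For a nilpotent linear part, Stróżyna and Żołądek proved that the reduction to Takens' normal form converges in dimension $2$ [SZ1] and can diverge in dimension $3$ [SZ2]. Bonckaert and Verstringe [BV] showed that a regular nilpotent $N$ has no small divisors. Here *regular* means that there is no Jordan block of size $1$. Combined with a theorem of Lombardi and Stolovitch [LS], this shows that formally linearizable perturbations of such an $N$ are holomorphically linearizable.

Stolovitch and Verstringe [SV, Theorem 1.1] proved the Theorem above when $N$ is regular and $N(f)=N^*(f)=0$. To my knowledge, theirs is the only previous proof. It uses a Newton scheme that doubles the degree at each step. The equation linearized at the current normal form is inverted by decomposing into irreducible $\mathfrak{sl}_2$-modules and solving a $3\times3$ system of operator equations in weight bases. Convergence then follows from an iteration on shrinking domains adapted from [St1].

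### What is new

The proof below is self-contained and uses none of these steps. It rests on one observation. If $F=fN^*$, the conjugacy equation differentiates $\Psi$ only along $N$ and $N^*$, and on $\operatorname{Im}d^*$ the first of these derivatives controls the second (Lemma 2). So no derivative is lost, and the Taylor coefficients can be bounded directly. The only operator inverted is $d$.

The statement is also stronger than that of [SV], since it assumes neither regularity nor $N(f)=0$. The condition $N^*(f)=0$ is automatic, because $0=d^*F=N^*(f)N^*$.

Several ingredients have known sources.

- The inner product goes back to Fischer and Belitskii [Be]. Its normalization (1) and the resulting product estimates are used in [IL, LS].
- The use of $\mathfrak{sl}_2$ for nilpotent normal forms goes back to Cushman and Sanders [CS].
- Lemma 2 contains the small-divisor bound of [BV] and is related to the estimate of the operator $Q_1$ in [SV, §3].
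- Inequality (6) is the simplest case of Bombieri's inequality [BBEM].
- The principle that the homological operator can compensate for the derivatives in the nonlinear terms is that of "big denominators" [St2]. Here it is needed only along $N^*$.

## 2. The norm

A homogeneous polynomial $P$ of degree $k$, scalar or vector valued, can be written $P(x)=\widehat P(x^{\otimes k})$ for a unique symmetric linear map $\widehat P$ on $(\mathbb C^n)^{\otimes k}$. The monomial $x^\alpha$ corresponds to $k!/\alpha!$ basis tensors, and on each of them $\widehat P$ takes the value $P_\alpha\,\alpha!/k!$. So $\|P\|$ is the Hilbert–Schmidt norm of $\widehat P$. In particular, $|P(x)|\le\|P\|\,|x|^k$, and $\|P\|$ is unchanged by a unitary substitution of the variables.

If $P(x)=T(x^{\otimes k})$ for an arbitrary linear map $T$, then $\widehat P$ is the average of $T$ over the permutations of the factors. Hence
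$$\|P\|\le\|T\|_{\mathrm{HS}}. \tag{5}$$
Applying this to $\widehat g\otimes\widehat P$ gives $\|gP\|\le\|g\|\,\|P\|$ for a scalar homogeneous polynomial $g$.

Let $A^{(k)}=\sum I\otimes\cdots\otimes A\otimes\cdots\otimes I$, summed over the $k$ positions of $A$. Then
$$\widehat{dP}=\widehat P A^{(k)}-A\widehat P,\qquad \widehat{d^*P}=\widehat P\,(A^{(k)})^*-A^*\widehat P.$$
So $d$ and $d^*$ are adjoint on $\mathcal V_k$, and have norm at most $(k+1)\|A\|$.

We shall work with the norm
$$\|P\|_1=\|P\|+\|dP\|+\|d^*P\|.$$
For $P\in\mathcal V_j$ and homogeneous vector fields $Q_1,\dots,Q_i$ with $i\le j$, put
$$P[Q_1,\dots,Q_i](x)=\widehat P\big(Q_1(x)\otimes\cdots\otimes Q_i(x)\otimes x^{\otimes(j-i)}\big).$$

**Lemma 1.** *We have $\|P[Q_1,\dots,Q_i]\|\le\|P\|\,\|Q_1\|\cdots\|Q_i\|$. The same inequality holds for $\|\cdot\|_1$.*

*Proof.* For the first inequality, apply (5) to $\widehat P\circ(\widehat Q_1\otimes\cdots\otimes\widehat Q_i\otimes I^{\otimes(j-i)})$. The map in parentheses has operator norm at most $\prod_l\|Q_l\|$.

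The operation $P[Q_1,\dots,Q_i]$ is linear in each of $P,Q_1,\dots,Q_i$, and it commutes with conjugating all of them by an invertible matrix. Since $dP=\frac{\partial}{\partial t}\big|_{t=0}\,e^{-tA}\circ P\circ e^{tA}$, it follows that
$$d\big(P[Q_1,\dots,Q_i]\big)=(dP)[Q_1,\dots,Q_i]+\sum_l P[Q_1,\dots,dQ_l,\dots,Q_i].$$
The same formula holds for $d^*$. Apply the first inequality to each term. The resulting products are distinct terms in the expansion of $\|P\|_1\prod_l\|Q_l\|_1$. ∎

## 3. Three estimates

The first estimate is the only place where (3) is used.

**Lemma 2.** *If $U\in\mathcal V_k\cap\operatorname{Im}d^*$, then*
$$\|d^*U\|^2+2\|U\|^2\le2\|dU\|^2.$$
*In particular, $\|U\|_1\le4\|dU\|$.*

*Proof.* By (3) and the Jacobi identity, $[[d,d^*],d]=2d$. That is, $2dd^*d-d^*d^2-d^2d^*=2d$. Multiplying on the right by $d^*$ gives
$$2(dd^*)^2-d^2(d^*)^2-2dd^*=(d^*d)(dd^*).$$
The left side is self-adjoint, so the positive semidefinite operators $d^*d$ and $dd^*$ commute. Their product is therefore positive semidefinite. Write $U=d^*Z$ and evaluate the quadratic form of the left side at $Z$. This gives $2\|dU\|^2-\|d^*U\|^2-2\|U\|^2\ge0$. ∎

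The second estimate uses the shape of the normal form.

**Lemma 3.** *There is a constant $C\ge1$, depending only on $A$, such that for all $P\in\mathcal V_k$ and all $G\in\mathcal V_j$ of the form $G=gN^*$,*
$$\|DP\cdot G\|\le C\min(j,k)\,\|P\|_1\|G\|.$$

*Proof.* Since $DP\cdot G=kP[G]$, Lemma 1 gives the bound with the factor $k$.

For the factor $j$, fix a nonzero component $\ell$ of $N^*$. After a unitary substitution, $\ell=\|\ell\|x_1$. Multiplication by $x_1$ changes the weight $\alpha!/(j-1)!$ in (1) into $(\alpha_1+1)\,\alpha!/j!$, which is at least $1/j$ times as large. Hence
$$\|\ell\|\,\|g\|\le\sqrt j\,\|\ell g\|\le\sqrt j\,\|G\|. \tag{6}$$
By (2), $DP\cdot G=g\,(d^*P+A^*P)$, whose norm is at most $(1+\|A\|)\|g\|\,\|P\|_1$. So $C=\max\{1,(1+\|A\|)/\|\ell\|\}$ works. ∎

The third estimate concerns composition. For a formal vector field $Y$ of order at least $2$, put
$$S_m(Y)=\sum_{k\le m}k\,\|Y_k\|_1.$$
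This sum is finite, so no convergence is presupposed.

**Lemma 4.** *If $P\in\mathcal V_j$ with $j\ge2$, and $Y$ has order at least $q\ge2$, then*
$$S_m\big(P\circ(\mathrm{id}+Y)-P\big)\le S_{m-1}(P)\,\Big(e^{(1+j/q)S_{m-1}(Y)}-1\Big).$$

*Proof.* Expand
$$P\circ(\mathrm{id}+Y)-P=\sum_{i=1}^j\binom ji\sum_{k_1,\dots,k_i\ge q}P[Y_{k_1},\dots,Y_{k_i}].$$
The general term has degree $p=j+\sum_l(k_l-1)$, which exceeds $j$ and every $k_l$. So only terms with $j,k_1,\dots,k_i\le m-1$ contribute to $S_m$. Moreover,
$$p\binom ji\le j\Big(1+\sum_l\frac{k_l}j\Big)\frac{j^i}{i!}\le\frac j{i!}\prod_l(j+k_l)\le\frac j{i!}\Big(1+\frac jq\Big)^i\prod_lk_l.$$
Apply Lemma 1, then sum over $k_1,\dots,k_i$ and over $i\ge1$. ∎

## 4. Proof of the Theorem

**Step 1: two identities.** Write
$$\Psi^{(k)}=\psi_k\circ\psi_{k+1}\circ\cdots=\mathrm{id}+Y^{(k)},\qquad Y=Y^{(2)},\qquad U=\sum_{j\ge2}U_j.$$
Then $Y^{(k)}$ has order at least $k$, and $\Psi=\mathrm{id}+Y$. From $\Psi^{(j)}=\psi_j\circ\Psi^{(j+1)}$ we get
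$$\Psi^{(j)}-\Psi^{(j+1)}=U_j\circ\Psi^{(\sigma(j))},$$
where $\sigma(j)=j+1$ for the first choice in (4) and $\sigma(j)=j$ for the second. Summing over $j\ge k$ gives
$$Y^{(k)}=\sum_{j\ge k}U_j+E^{(k)},\qquad E^{(k)}=\sum_{j\ge k}\Big(U_j\circ\big(\mathrm{id}+Y^{(\sigma(j))}\big)-U_j\Big). \tag{7}$$

The conjugacy equation $D\Psi\cdot(N+F)=V\circ\Psi$ reads $dY+F=R\circ\Psi-DY\cdot F$. Substituting $Y=U+E^{(2)}$ on the left gives
$$W:=dU+F=R\circ\Psi-dE^{(2)}-DY\cdot F. \tag{8}$$
The vectors $dU_k$ and $F_k$ are orthogonal, because $d^*F_k=0$. Together with Lemma 2, this yields
$$\|F_k\|\le\|W_k\|,\qquad\|U_k\|_1\le4\|W_k\|. \tag{9}$$

**Step 2: rescaling.** Let $\varepsilon=1/(160+20C)$. Replacing $V(x)$ by $\lambda^{-1}V(\lambda x)$ multiplies $R_k$, $U_k$, $F_k$ and $Y_k$ by $\lambda^{k-1}$. This affects neither the hypothesis nor the conclusion. Since $R$ converges, $\|R_j\|$ grows at most geometrically, and hence so does $\|R_j\|_1$. Taking $\lambda>0$ small, we may assume that
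$$\sum_{j\ge2}j\,e^j\,\|R_j\|_1\le\varepsilon/2. \tag{10}$$

**Step 3: induction on the degree.** We claim that for every $m\ge1$,
$$w_m:=\sum_{k\le m}k\|W_k\|\le\varepsilon\qquad\text{and}\qquad S_m(Y^{(k)})\le5\varepsilon\ \text{ for all }k\ge2. \tag{11}$$
For $m=1$ all these sums vanish. Assume (11) for $m-1$. We bound the three terms on the right of (8).

For the first term, apply Lemma 4 to each $R_j$ with $q=2$. Since $5\varepsilon(1+j/2)\le j$, inequality (10) gives
$$S_m(R\circ\Psi)\le\sum_{j\ge2} j\|R_j\|_1\,e^{5\varepsilon(1+j/2)}\le\varepsilon/2.$$

For the second term, $Y^{(\sigma(j))}$ has order at least $j$, so Lemma 4 applies to each summand of $E^{(k)}$ with $q=j$. By (9), $S_{m-1}(U)\le4\varepsilon$. Since $e^t-1\le2t$ on $[0,1]$, we get, for every $k$,
$$S_m(E^{(k)})\le4\varepsilon\,(e^{10\varepsilon}-1)\le80\varepsilon^2. \tag{12}$$
In particular, $\sum_{p\le m}p\,\|dE^{(2)}_p\|\le80\varepsilon^2$.

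For the third term, $DY_k\cdot F_j$ has degree $j+k-1$, which exceeds both $j$ and $k$. By hypothesis $F_j=f_{j-1}N^*$, so Lemma 3 applies. Using $(j+k)\min(j,k)\le2jk$ and (9), we get
$$\sum_{j+k-1\le m}(j+k-1)\,\|DY_k\cdot F_j\|\le2C\,S_{m-1}(Y)\,w_{m-1}\le10C\varepsilon^2.$$

Adding the three bounds in (8) gives
$$w_m\le\varepsilon/2+(80+10C)\varepsilon^2=\varepsilon.$$
Then (7), (9) and (12) give $S_m(Y^{(k)})\le4\varepsilon+80\varepsilon^2\le5\varepsilon$. This proves (11).

**Step 4: conclusion.** By (11), $\sum_k\|Y_k\|<\infty$. By (6), (9) and (11), $\sum_k\|f_k\|<\infty$. Since $|P(x)|\le\|P\|\,|x|^k$ in degree $k$, the series $\Psi$ and $f$ converge on the unit ball in the rescaled coordinates. As $D\Psi(0)=I$, the inverse $\Psi^{-1}$ is holomorphic near $0$. ∎

## 5. Other conventions for the normalization

This section is not needed for the Theorem. It records which variants of the definition the proof covers.

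**Several degrees at a time.** Group the degrees $2,3,\dots$ into consecutive blocks $I_1,I_2,\dots$, and let
$$\Psi=\chi_1\circ\chi_2\circ\cdots,\qquad \chi_i=\mathrm{id}+\sum_{j\in I_i}U_j,\qquad U_j\in\mathcal V_j\cap\operatorname{Im}d^*.$$
If $\Psi^*V=N+fN^*$ with $N^*(f)=0$, then $\Psi$ and $f$ converge. To see this, define $\Psi^{(k)}$ by replacing $U_2,\dots,U_{k-1}$ by $0$. Let $\sigma(j)$ be the first degree of the block after the one containing $j$, and put $Y^{(\sigma(j))}=0$ if there is no such block. Then (7) holds, and the rest of Section 4 applies unchanged. This covers the dyadic scheme of [SV, §3] and the one-step normalization $\Psi=\mathrm{id}+U$ with $U\in\operatorname{Im}d^*$.

**Order and signs of the factors.** After rescaling, (9) and (11) give $\sum_k\|U_k\|<1/2$. The map $\mathrm{id}\pm U_k$ moves each point of the unit ball by at most $\|U_k\|$. So any finite composition of these maps with distinct indices sends the ball of radius $1/2$ into the unit ball. By Cauchy's estimates, their infinite compositions in increasing or decreasing order also converge, for either sign.

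**The direction matters in the one-step normalization.** In [SV, §2.3] the one-step normalization is recalled with the condition $\Phi-\mathrm{id}\in\operatorname{Im}d^*$ written for $\Phi=\Psi^{-1}$. For convergence it must be imposed on $\Psi$, which is the direction used in [SV, §3]. The following example shows this, even with $f=0$.

On $\mathbb C^3$, with $v=(x,y,z)$, take
$$N=\sqrt2\,(y\partial_x+z\partial_y),\qquad N^*=\sqrt2\,(x\partial_y+y\partial_z),\qquad h=y^2-2xz,$$
so that $N(h)=N^*(h)=0$. Write $t/\sinh t=\sum_jb_jt^{2j}$, and put
$$\Phi_0(v)=\frac v{1+y},\qquad\kappa(v)=\sum_{j\ge0}(2j)!\,b_j\,h^j\,v,\qquad\Phi=\kappa\circ\Phi_0.$$
Since $\kappa^*N=N$, the field $V=\Phi^*N=\Phi_0^*N$ is holomorphic, and $\Phi$ carries it to $N$. Since $t/\sinh t$ has poles, $\kappa$ diverges, and hence so does $\Phi$.

It remains to check that $\Phi-\mathrm{id}\in\operatorname{Im}d^*$. We have $\Phi=\varphi\,v$, where
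$$\varphi=\sum_{i,j\ge0}b_j\frac{(2j+i)!}{i!}\,h^j(-y)^i.$$
For $i\ge1$ we have $\sqrt2\,N^*(y^{i-1}z)=(i+1)y^i-(i-1)hy^{i-2}$. So, modulo the image of the derivation $N^*$,
$$h^jy^{2l+1}\equiv0,\qquad h^jy^{2l}\equiv \frac{h^{j+l}}{2l+1},\qquad \varphi\equiv\sum_{m\ge0}(2m)!\,h^m\sum_{j+l=m}\frac{b_j}{(2l+1)!}=1.$$
Since $d^*(g\,v)=N^*(g)\,v$ for every scalar series $g$, the claim follows.
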